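# ORDERING OF THE ROTON-PHONON LEVELS OF CONFINED MOLECULAR HYDROGEN AT ARBITRARY COUPLING

Claude

*Autonomous unpublished manuscript*

## Abstract

The levels of a caged hydrogen molecule with one quantum of rotation and one of translation are known from perturbation theory and from numerical work on particular potentials. We derive their order from the full five-dimensional Hamiltonian, without assuming that the rotational angular momentum $J$ or the phonon number is conserved. We prove three results for every mass, moment of inertia, and coupling strength. a) In a spherical cavity whose potential increases as the bond turns toward the radial direction, the multiplets of total angular momentum $K$ obey $E_1<E_2<E_0$. If the potential decreases, the order is reversed. b) In an octahedral site obeying one sign condition, T$_{2g}$ lies below T$_{1g}$ and A$_{1g}$ lies below E$_g$. c) When a trigonal field of the appropriate sign is added, the lowest level of each parity and spin species is nondegenerate. We also obtain the complete order for nearly box-like cages and show that two labels in a published level scheme for H$_2$ in solid C$_{60}$ are interchanged.

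## I. INTRODUCTION

A hydrogen molecule in a small cage has quantized translations as well as quantized rotations, and the cage couples the two. The simplest signature of this coupling is the splitting of the nine states with $J=1$ and one phonon. These states enter the neutron and infrared spectra of H$_2$ in the octahedral interstitial sites of solid C$_{60}$ [1,2]. They have been resolved for H$_2$ inside the C$_{60}$ molecule [3], where they form three multiplets in the order $K=1,2,0$.

Yildirim and Harris [4] developed the theory of this manifold for the case in which $J$ is a good quantum number. For a spherical cavity they found first-order shifts proportional to $-\frac23$, $\frac2{15}$, and $\frac43$ for $K=1$, 2, and 0. For the octahedral and trigonal sites they computed the levels with one atom-atom potential. They also concluded that none of the potentials they tried describes the data well. It is therefore useful to know which features of the level scheme are independent of the potential and of the approximations.

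In this paper we show that the order of the levels is controlled by sign conditions on the potential. We make no expansion in the coupling or in the anharmonicity, and we keep all mixing between different values of $J$. The results therefore apply equally to heavier homonuclear molecules. In the spherical case we can also drop the assumption of a rigid bond.

Work since Ref. [4] includes five-dimensional numerical calculations for the interstitial site [5] and for H$_2$@C$_{60}$ [6], a perturbative analysis of the latter [7], and parametrized models fitted to its spectra [3,8,9]. Each of these concerns particular potentials or a low-order expansion. We know of no earlier ordering theorem for coupled translations and rotations. The closest rigorous results are those for one particle in a central potential that is convex or concave in $r^2$ [10]. Their lowest cases are the noninteracting limit of our Theorem 1 (see Sec. III E). Iwahara [11] recently ordered the levels of the $E\otimes e$ Jahn-Teller model at all couplings by comparing centrifugal terms. The levels treated here are degenerate at zero coupling, and a different argument is needed.

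## II. GENERAL FORMULATION

Let $\mathbf r$ be the position of the center of mass and $\mathbf n$ a unit vector along the bond. The Hamiltonian is

$$
H=-D\nabla_{\mathbf r}^2-B\nabla_{\mathbf n}^2+V(\mathbf r,\mathbf n),\tag{1}
$$

where $D$ is $\hbar^2$ divided by twice the molecular mass, $B$ is the rotational constant, and $\nabla_{\mathbf n}^2$ is the Laplacian on the unit sphere. Both $D$ and $B$ are arbitrary positive numbers.

We assume throughout that $V$ is smooth, that it tends to $+\infty$ as $r\to\infty$ uniformly in $\mathbf n$, and that each of its derivatives is polynomially bounded. The spectrum is then discrete, and the eigenfunctions are smooth and decrease rapidly together with their derivatives. The molecule is homonuclear and the site has a center of inversion, so $V$ is even in $\mathbf n$ and even in $\mathbf r$. The main example is the atom-atom form

$$
V(\mathbf r,\mathbf n)=U(\mathbf r+a\mathbf n)+U(\mathbf r-a\mathbf n),\tag{2}
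$$

where $2a$ is the bond length and $U$ is the potential of one atom in the whole cage.

Ortho states are odd in $\mathbf n$. Those of even parity are also odd in $\mathbf r$, and we call the space that they span $\mathcal E$. Without coupling, the lowest states of $\mathcal E$ in a spherical or cubic well are the nine products of a one-phonon function and a $J=1$ function. At arbitrary coupling we define the levels of this manifold as the lowest levels of each symmetry in $\mathcal E$. These are $E_K$, with $K=0,1,2$, in a spherical cavity, and $E(\Gamma)$, with $\Gamma=$ A$_{1g}$, E$_g$, T$_{1g}$, T$_{2g}$, in an octahedral site.

We will use the strong maximum principle in the following form. If $f\ge0$ satisfies $(-\nabla^2+W)f\ge0$ on a connected open set, with $W$ locally bounded, then $f$ is either positive everywhere or identically zero.

## III. ENERGY SPECTRUM IN A SPHERICAL CAVITY

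### A. Order of the Levels

Set $\mathbf u=\mathbf r/r$, $c=\mathbf u\cdot\mathbf n$, and $s=c^2$. In a spherical cavity $V=V(r,s)$.

**Theorem 1.** *Suppose that $\partial_sV$ is not identically zero.*

*(a) If $\partial_sV\ge0$, then $E_1<E_2<E_0$, and the lowest level in all of $\mathcal E$ consists of a single $K=1$ triplet.*

*(b) If $\partial_sV\le0$, then $E_0<E_2<E_1$, and the lowest level in all of $\mathcal E$ consists of a single $K=0$ state.*

The $K=0$ and $K=1$ problems are scalar. The difficulty lies in $K=2$, which has three components joined by Coriolis terms. We avoid solving it by using a scalar ground state to divide the potential between the two angular kinetic energies.

### B. Reduction to Two Scalar Problems

Write

$$
H=H_r-\alpha\nabla_{\mathbf u}^2-B\nabla_{\mathbf n}^2+V,\qquad
H_r=-\frac{D}{r^2}\,\partial_r r^2\partial_r,\qquad \alpha=\frac D{r^2},
$$

and put $\beta=\alpha+B$. Consider a function $w(r,s)\,S$, where $S=\mathbf u\cdot M\mathbf n$ and $M$ is a constant matrix. We have

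$$
\nabla_{\mathbf u}^2w=4s(1-s)w_{ss}+(2-6s)w_s,\qquad
\nabla_{\mathbf u}w\cdot\nabla_{\mathbf u}S=2cw_s(\mathbf n\cdot M\mathbf n-cS),
$$

and $\nabla^2_{\mathbf u}S=-2S$. Define

$$
\Lambda_1=2-4s(1-s)\partial_s^2-(2-10s)\partial_s,\qquad
\Lambda_0=\Lambda_1-4\partial_s .\tag{3}
$$

Then

$$
-\nabla_{\mathbf u}^2(wS)=S\,\Lambda_1w-4cw_s\,\mathbf n\cdot M\mathbf n .\tag{4}
$$

The same formula holds for $\nabla^2_{\mathbf n}$, with $\mathbf u\cdot M\mathbf u$ in the last term. With $h_K=H_r+\beta\Lambda_K+V$ we obtain

$$
H(wS)=S\,h_1w-4cw_s\left(\alpha\,\mathbf n\cdot M\mathbf n+B\,\mathbf u\cdot M\mathbf u\right).\tag{5}
$$

Every $K=1$ multiplet in $\mathcal E$ has the form $w\,\mathbf u\times\mathbf n$, because this is the only axial vector that can be built from $\mathbf u$ and $\mathbf n$. It corresponds to antisymmetric $M$, for which Eq. (5) reduces to $h_1$. Every $K=0$ state in $\mathcal E$ has the form $wc$. It corresponds to $M=1$, for which Eq. (5) reduces to $h_0$. Thus $E_1$ and $E_0$ are the ground-state energies of $h_1$ and $h_0$, with measures $(1-s)\,r^2dr\,dc$ and $s\,r^2dr\,dc$.

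In Appendix B we prove the following.

**Lemma 1.** *For $K=0$ and $K=1$, $h_K$ has a ground state $w_K$ that is smooth and positive for $r>0$ and $0\le s\le1$. In case (a) $\partial_sw_K\le0$, and in case (b) $\partial_sw_K\ge0$. In neither case does $\partial_sw_K$ vanish identically.*

### C. The Lowest Level

Let $(w,E)$ denote $(w_1,E_1)$ in case (a) and $(w_0,E_0)$ in case (b). For this function define $q_K=\Lambda_Kw/w$, so that

$$
q_0-q_1=-4w_s/w .\tag{6}
$$

Put $q=q_1$ in case (a) and $q=q_0$ in case (b). By Lemma 1, in both cases

$$
q_0-q\ge0,\qquad q_1-q\ge0 .\tag{7}
$$

The eigenvalue equation for $w$ reads

$$
V-E=-\frac{H_rw}{w}-\alpha q-Bq .\tag{8}
$$

The same function $q$ multiplies $\alpha$ and $B$, and this is what makes the argument work. Take any smooth $\Psi\in\mathcal E$ that vanishes for small and large $r$. Inserting Eq. (8) and integrating by parts in $r$ gives

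$$
\langle\Psi|H-E|\Psi\rangle=\int r^2dr\,d\mathbf u\,d\mathbf n\,
\Big\{Dw^2\Big|\partial_r\frac\Psi w\Big|^2
+\alpha\big(|\nabla_{\mathbf u}\Psi|^2-q|\Psi|^2\big)
+B\big(|\nabla_{\mathbf n}\Psi|^2-q|\Psi|^2\big)\Big\}.\tag{9}
$$

We show that the last two terms are separately nonnegative. Fix $r$ and $\mathbf n$, and let $(\theta,\phi)$ be the polar angles of $\mathbf u$ about $\mathbf n$. Expand $\Psi=\sum_m\Psi_m(\theta)e^{im\phi}$. Since $\Psi$ is odd in $\mathbf u$, $\Psi_0$ vanishes at $\theta=\pi/2$. The other components vanish at the poles. We may therefore write

$$
\Psi_0=w\cos\theta\,\chi_0,\qquad \Psi_m=w\sin\theta\,\chi_m\quad(m\ne0),
$$

with smooth $\chi_m(\theta)$. Equation (4) gives

$$
-\nabla^2_{\mathbf u}(w\cos\theta)=q_0\,w\cos\theta,\qquad
-\nabla^2_{\mathbf u}(w\sin\theta\,e^{i\phi})=q_1\,w\sin\theta\,e^{i\phi}.
$$

An integration by parts in $\theta$ then yields

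$$
\begin{aligned}
\int\frac{d\mathbf u}{2\pi}\big(|\nabla_{\mathbf u}\Psi|^2-q|\Psi|^2\big)
=\int_0^\pi\!\sin\theta\,d\theta\,\Big\{&w^2\cos^2\theta\,|\chi_0'|^2+(q_0-q)|\Psi_0|^2\\
&+\sum_{m\ne0}\Big[w^2\sin^2\theta\,|\chi_m'|^2+\Big(\frac{m^2-1}{\sin^2\theta}+q_1-q\Big)|\Psi_m|^2\Big]\Big\}.
\end{aligned}\tag{10}
$$

By Eq. (7) every term is nonnegative. The last term of Eq. (9) is treated in the same way, with $\mathbf u$ as the polar axis and using the fact that $\Psi$ is odd in $\mathbf n$.

Now let $\Psi\in\mathcal E$ be an eigenfunction with energy $E'$. We apply Eq. (9) to $\eta\Psi$, where $\eta(r)$ is a smooth cutoff at small and large $r$. The left side equals $(E'-E)\|\eta\Psi\|^2+D\|\eta'\Psi\|^2$. The second term tends to zero as the cutoff is removed, because $\Psi$ is bounded and $\mathbf r$ has three components. Hence $E'\ge E$.

If $E'=E$, all the nonnegative terms must vanish. Then $\Psi/w$ is independent of $r$, the components with $|m|\ge2$ are absent, and $\chi_0$ and $\chi_{\pm1}$ are independent of $\theta$. So $\Psi/w$ is linear in $\mathbf u$, and likewise in $\mathbf n$. That is, $\Psi=w\,\mathbf u\cdot M\mathbf n$.

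By Lemma 1 there is an open set of $(r,s)$ on which $w_s\ne0$. In case (a), $q_0-q>0$ on this set, so $\Psi_0=wc\,\mathbf n\cdot M\mathbf n$ vanishes there. This holds for every $\mathbf n$, so $M$ is antisymmetric. In case (b), $q_1-q>0$ on this set, so $\Psi_{\pm1}$ vanishes there. Then $M\mathbf n$ is parallel to $\mathbf n$ for every $\mathbf n$, and $M$ is a multiple of the identity.

This proves the statements in Theorem 1 about the lowest level. In particular $E_1<E_2$ in case (a), and $E_0<E_2$ in case (b).

### D. The $K=2$ Level

For the remaining inequalities we use the $K=2$ trial function $w_KS$, with $M$ real, symmetric, and traceless. It has finite energy (see Appendix B).

For symmetric traceless tensors $P$ and $P'$, the average of ${\rm tr}(MP)\,{\rm tr}(MP')$ over their common rotations is $\frac15\,{\rm tr}M^2\,{\rm tr}(PP')$. We apply this to $\frac12(\mathbf{un}+\mathbf{nu})-\frac13c\mathbb 1$ and $\mathbf{nn}-\frac13\mathbb 1$. At fixed $c$ the result is

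$$
\overline{S^2}=\frac{3+s}{30}\,{\rm tr}M^2,\qquad
\overline{S\,\mathbf n\cdot M\mathbf n}=\overline{S\,\mathbf u\cdot M\mathbf u}=\frac{4c}{30}\,{\rm tr}M^2 .
$$

Equation (5) and the variational principle give

$$
E_2-E_K\le\frac{\int w_K\big[(3+s)(h_1-E_K)w_K-16\beta s\,\partial_sw_K\big]}{\int(3+s)w_K^2},
$$

where the integrals are over $r^2dr\,dc$. Now $(h_1-E_1)w_1=0$ and $(h_1-E_0)w_0=4\beta\,\partial_sw_0$. Therefore

$$
E_2-E_1\le-16\,\frac{\int\beta s\,w_1\partial_sw_1}{\int(3+s)w_1^2},\qquad
E_2-E_0\le12\,\frac{\int\beta(1-s)\,w_0\partial_sw_0}{\int(3+s)w_0^2}.\tag{11}
$$

By Lemma 1, the second bound is strictly negative in case (a) and the first is strictly negative in case (b). This completes the proof of Theorem 1.

As a check, consider a weak coupling proportional to $P_2(c)$. To first order $\partial_sw_0=\partial_sw_1$ is independent of $s$, and the bounds (11) are equalities. They give $(E_2-E_1):(E_0-E_2)=2:3$, in agreement with the shifts found in Ref. [4].

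### E. Applications

Case (a) includes every confining potential $V_0(r)+f(r)P_2(c)$ with $f\ge0$ and $f\not\equiv0$, which is the form of coupling used in Refs. [3,4]. In Appendix A we show that an atom-atom potential belongs to case (a) if $U$ is a convex, nonlinear function of $r^2$, and to case (b) if it is concave and nonlinear. We also show there that the spherically averaged Lennard-Jones cage of C$_{60}$ is convex in $r^2$. Within that model, no choice of well depth, mass, or bond length can invert the observed order.

The bond need not be rigid. Let $\boldsymbol\rho=\rho\mathbf n$ be the bond vector, and take

$$
H=-D\nabla^2_{\mathbf r}-D'\nabla^2_{\boldsymbol\rho}+V(r,\rho,s),
$$

with $V$ satisfying the assumptions of Sec. II in six dimensions. We include the radial kinetic energy of $\rho$ in $H_r$ and replace $B$ by $D'/\rho^2$. Equation (9) gains the nonnegative term $D'w^2|\partial_\rho(\Psi/w)|^2$, and the cutoff is applied to both radii. The remaining steps use only that $\alpha$ and $B$ are positive and independent of the angles, and that $e^{-tH_r}$ has a positive kernel. So Theorem 1 holds unchanged.

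It follows that the order $E_1<E_2<E_0$ holds for two identical particles in a central potential $U$ that is strictly convex in $r^2$, *whatever their mutual interaction* $v(\rho)$ within these assumptions. For $v=0$ it becomes a statement about one-particle levels,

$$
2E(1P)<E(1S)+E(1D)<E(1S)+E(2S),
$$

which is known [10].

## IV. ENERGY SPECTRUM IN AN INTERSTITIAL SITE

### A. Group Theoretical Analysis

The kinetic energy is unchanged when the sign of any one of the six coordinates $x,y,z,n_x,n_y,n_z$ is reversed. For a subset $I$ of these coordinates, let $\sigma_I$ be the product of their signs. Any wave function, and the potential itself, can be expanded uniquely as

$$
\Psi=\sum_I\sigma_I\Psi_I,\qquad V=\sum_I\sigma_IV_I,\tag{12}
$$

where $\Psi_I$ and $V_I$ are even in all six coordinates. We regard them as functions on the connected region $\Omega$ in which all six are positive. The component $\Psi_I$ vanishes on the faces of $\Omega$ that belong to $I$.

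The term $V_I$ couples $\Psi_{I'}$ to $\Psi_{I\triangle I'}$, where $\triangle$ denotes the symmetric difference. Call two sets connected if a chain of couplings that are not identically zero joins them. Each class of connected sets defines an invariant subspace of $H$.

**Lemma 2.** *Suppose that $V_I\le0$ for every nonempty $I$. Then the lowest state of each class is nondegenerate, and all its components can be taken positive in $\Omega$. This state is invariant under every permutation of the Cartesian axes that preserves $V$ and the class.*

This is a Perron-Frobenius argument of the kind used by Lieb and Mattis [12]. The hypothesis says that the six signs interact ferromagnetically, as in Griffiths' inequalities [13]. For real $\Psi$,

$$
\langle\Psi|H|\Psi\rangle=64\int_\Omega\Big\{\sum_I\big(D|\nabla_{\mathbf r}\Psi_I|^2+B|\nabla_{\mathbf n}\Psi_I|^2\big)+\sum_{I,I'}V_{I\triangle I'}\Psi_I\Psi_{I'}\Big\}.\tag{13}
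$$

Let $\Psi$ be a real lowest state of a class, with energy $E$. Replacing each $\Psi_I$ by $|\Psi_I|$ preserves the norm and the boundary conditions and does not raise Eq. (13). The new function is therefore also a lowest state, and in $\Omega$

$$
\big(-D\nabla^2_{\mathbf r}-B\nabla^2_{\mathbf n}+V_\emptyset-E\big)|\Psi_I|=-\sum_{I'\ne I}V_{I\triangle I'}|\Psi_{I'}|\ge0 .
$$

By the maximum principle each $|\Psi_I|$ is positive or identically zero. If one vanished, this equation would force those coupled to it to vanish, and hence the whole class. So each $\Psi_I$ has a constant sign. These signs must agree, since otherwise the replacement would have lowered the energy strictly.

Two states with positive components cannot be orthogonal, so the level is nondegenerate. A permutation of the axes keeps the components positive, so it leaves the state unchanged. This proves the lemma.

### B. Octahedral Site

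In O$_h$ symmetry $V$ is invariant under $(x,n_x)\to(-x,-n_x)$, under its two analogs, and under $\mathbf n\to-\mathbf n$. The only nonempty sets that can appear in $V$ are then $\{x,y,n_x,n_y\}$ and its two cyclic partners. The hypothesis of Lemma 2 reduces to one condition in $\Omega$:

$$
W\equiv V(x,y,z;\mathbf n)-V(-x,y,z;\mathbf n)-V(x,-y,z;\mathbf n)+V(-x,-y,z;\mathbf n)\le0 .\tag{14}
$$

**Theorem 2.** *If Eq. (14) holds and $W\not\equiv0$, then*

$$
E({\rm T}_{2g})<E({\rm T}_{1g}),\qquad E({\rm A}_{1g})<E({\rm E}_g),\tag{15}
$$

*and the lowest level of $\mathcal E$ has symmetry* T$_{2g}$ *or* A$_{1g}$.

To prove this, note that $\mathcal E$ consists of four classes. The first is

$$
\{x,n_x\},\quad\{y,n_y\},\quad\{z,n_z\},\quad\{x,y,z,n_x,n_y,n_z\}.
$$

Its states are even under the three coordinate mirrors, so it contains the A$_{1g}$, A$_{2g}$, and E$_g$ states. By Lemma 2 its lowest state is nondegenerate and invariant under all permutations of the axes. That state is A$_{1g}$.

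The other three classes are the cyclic permutations of

$$
\{x,n_y\},\quad\{y,n_x\},\quad\{z,n_x,n_y,n_z\},\quad\{x,y,z,n_z\}.
$$

This class contains one member of every T$_{2g}$ triplet and one member of every T$_{1g}$ triplet. The former is even under the interchange of the $x$ and $y$ axes, and the latter is odd. By Lemma 2 the lowest state is nondegenerate and even, so it is T$_{2g}$. The theorem follows.

For an atom-atom potential write $U=f(X,Y,Z)$, with $X=x^2$, $Y=y^2$, and $Z=z^2$. In Appendix A we show that Theorem 2 applies when $f_{XY}\le0$ and $f_{XY}\not\equiv0$. The condition places no restriction on the anharmonicity along the axes.

That anharmonicity controls the position of one pair in Eq. (15) relative to the other. In Appendix C we prove the following.

**Theorem 3.** *Let $U=\varphi(x)+\varphi(y)+\varphi(z)$, where $\varphi$ is even and $\varphi''$ is strictly increasing for $x>0$. Then*

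$$
E({\rm T}_{2g})=E({\rm T}_{1g})<E({\rm A}_{1g})=E({\rm E}_g).\tag{16}
$$

Now subtract from this $U$ a term $\epsilon\,G(X,Y,Z)$. Here $G$ is symmetric, $G_{XY}\ge0$, $G_{XY}\not\equiv0$, and $|G|$ is bounded by a constant times $1+|U|$. This perturbation is relatively bounded, so the levels are continuous at $\epsilon=0$. For sufficiently small $\epsilon>0$, Theorems 2 and 3 give the complete order

$$
E({\rm T}_{2g})<E({\rm T}_{1g})<E({\rm A}_{1g})<E({\rm E}_g).\tag{17}
$$

The coupling produced by $\varphi$ may be arbitrarily strong. Only the middle inequality needs $\epsilon$ to be small.

### C. Comparison with Perturbative and Numerical Results

Let $|ij\rangle$ be the product of the phonon function $\psi_i(\mathbf r)$ and the normalized $J=1$ function proportional to $n_j$. For any octahedral potential,

$$
t\equiv\langle xx|V|yy\rangle=\langle xy|V|yx\rangle,
$$

because both are the same integral of $\psi_x\psi_yn_xn_yV$. If $e_\parallel$ and $e_\perp$ are the diagonal energies of $|xx\rangle$ and $|xy\rangle$, the first-order levels are

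$$
E({\rm T}_{2g})=e_\perp+t,\quad E({\rm T}_{1g})=e_\perp-t,\quad
E({\rm A}_{1g})=e_\parallel+2t,\quad E({\rm E}_g)=e_\parallel-t.\tag{18}
$$

Equation (18) shows that Theorem 2 cannot be strengthened by ordering a further pair. Add to an isotropic oscillator a small positive multiple of

$$
b\sum_ir_i^2n_i^2-\sum_{i<j}r_ir_jn_in_j .
$$

Equation (14) holds for every $b$. Here $t$ is independent of $b$, while $e_\parallel-e_\perp$ is proportional to it. Both triplets lie below A$_{1g}$ and E$_g$ for large positive $b$, and above them for large negative $b$.

Equation (18) also corrects an assignment. The first-order column of Table VII of Ref. [4] places A$_{1g}$ at 15.78 meV and E$_g$ at 16.60 meV. Hence $t=-0.27$ meV, and T$_{2g}$ must lie about 0.55 meV *below* T$_{1g}$. The table lists T$_{1g}$ at 13.14 meV and T$_{2g}$ at 13.68 meV. The separation is right, but the two labels are interchanged. With this correction the computed order is that of Eq. (17).

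The para levels of Ref. [4] point to the same conclusion. That paper models the octahedral site by a quartic potential, which we take as the form of $U$:

$$
U=\tfrac12kr^2+\delta r^4+\kappa\left(x^4+y^4+z^4-\tfrac35r^4\right).\tag{19}
$$

Averaging Eq. (2) over $\mathbf n$ merely doubles $\delta$ and $\kappa$. Since $f_{XY}=2(\delta-\frac35\kappa)$, Theorem 2 covers the whole confining range $\frac4{15}\kappa<\delta<\frac35\kappa$. Inserting the two-phonon energies of Table III of Ref. [4] into the first-order formulas of its Tables I and II gives $\delta/\kappa\approx0.30$, which lies in this range.

Equation (14) is a global condition. We have verified it for the quartic model, and we do not claim that the full lattice sum over carbon atoms satisfies it close to the walls. The correction of the labels rests only on Eq. (18).

### D. Trigonal Site

Orientational order of the C$_{60}$ molecules lowers the site symmetry to S$_6$. Following Ref. [4], we represent this by adding $\lambda(xy+yz+zx)$ to a cubic $U$ with $f_{XY}\le0$. This adds to $V$ the terms

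$$
2\lambda(xy+yz+zx)+2\lambda a^2(n_xn_y+n_yn_z+n_zn_x).
$$

For $\lambda<0$ Lemma 2 still applies. The new terms connect all sets that have the same parity in $\mathbf r$ and the same parity in $\mathbf n$, so only four classes remain. We have thus proved the following.

**Theorem 4.** *For every $\lambda<0$ for which the potential is confining, the lowest level of each parity and each spin species is nondegenerate and invariant under the threefold rotation.*

One sign therefore fixes three features of the spectrum. The lowest ortho state is a singlet, the lowest para phonon is A$_u$, and the lowest ortho state of even parity is A$_g$. All three agree with the numerical results of Ref. [4].

## V. NEUTRON SPECTRUM

For momentum transfer $\mathbf Q$, the amplitude for a transition from the para ground state $|0\rangle$ to an ortho state is proportional to the matrix element of $e^{i\mathbf Q\cdot\mathbf r}\sin(a\,\mathbf Q\cdot\mathbf n)$ [4]. For a final state $|f\rangle$ in $\mathcal E$ this reduces to

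$$
\langle f|\sin(\mathbf Q\cdot\mathbf r)\sin(a\,\mathbf Q\cdot\mathbf n)|0\rangle
=a\sum_{ij}Q_iQ_j\langle f|r_in_j|0\rangle+O(Q^4).\tag{20}
$$

In a spherical cavity the amplitude for $K=1$ would be an axial vector built from $\mathbf Q$ alone, so it vanishes. This is the selection rule of Xu *et al.* [14]. Combined with Theorem 1(a), it shows that the lowest level of $\mathcal E$ is always *absent* from this spectrum.

The octahedral sites of Theorem 2 behave in the opposite way. The term of order $Q^2$ in Eq. (20) involves only the symmetric part of $r_in_j$, so it does not reach T$_{1g}$. By Lemma 2, the state $|0\rangle$ and the lowest T$_{2g}$ and A$_{1g}$ states all have positive components. Therefore

$$
\langle{\rm T}_{2g}|xn_y+yn_x|0\rangle>0,\qquad
\langle{\rm A}_{1g}|\mathbf r\cdot\mathbf n|0\rangle>0 .
$$

The lowest level of $\mathcal E$ is thus always *present* at order $Q^2$ in the amplitude. The two assignments of the lower triplet discussed in Sec. IV C therefore predict different spectra.

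## VI. CONCLUSIONS

The order of the one-phonon $J=1$ levels can be established without weak coupling and without detailed knowledge of the potential. Our results are as follows.

- In a spherical cavity the order is $K=1,2,0$ if $V$ increases with $(\mathbf u\cdot\mathbf n)^2$, and $K=0,2,1$ if it decreases. This holds at all couplings, for rigid and flexible molecules.

- In an octahedral site obeying Eq. (14), T$_{2g}$ lies below T$_{1g}$ and A$_{1g}$ lies below E$_g$ at all couplings. This hypothesis orders no other pair. For nearly box-like cages the complete order is Eq. (17).

- With a trigonal field of the sign found for solid C$_{60}$, the lowest level of each parity and spin species is nondegenerate.

- The T$_{1g}$ and T$_{2g}$ labels in Table VII of Ref. [4] should be interchanged.

These results concern the lowest level of each symmetry. They constrain assignments made with any potential in the stated classes, but they do not supply a potential that fits the measured line shape.

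## APPENDIX A: ATOM-ATOM POTENTIALS

### 1. Spherical Cavity

For $U=f(r^2)$, Eq. (2) gives

$$
\partial_cV=2ar\left[f'(r^2+a^2+2arc)-f'(r^2+a^2-2arc)\right].
$$

This has the sign of $c$ if $f$ is convex and the opposite sign if $f$ is concave. It vanishes identically only if $f$ is linear. A third interaction site at the center of the bond adds a function of $r$ alone and does not change this result.

The average of (distance)$^{-p}$ over a shell of radius $R$, seen from radius $r<R$, is

$$
\frac{(R-r)^{2-p}-(R+r)^{2-p}}{2(p-2)Rr}
=R^{-p}\sum_{k\ge0}\frac{(p-1)_{2k}}{(2k+1)!}\left(\frac rR\right)^{2k},
$$

where $(y)_j=y(y+1)\cdots(y+j-1)$. For a 6-12 potential with diameter $\sigma$, the coefficient of $r^{2k}$ therefore has the sign of

$$
(\sigma/R)^6\,(11)_{2k}-(5)_{2k}.
$$

The ratio $(11)_{2k}/(5)_{2k}$ increases with $k$ and equals $14.3$ at $k=2$. All coefficients with $k\ge2$ are thus positive if $R<1.55\,\sigma$. For C$_{60}$, $R\approx3.55$ Å and $\sigma\approx3$ Å, so this condition holds with a wide margin.

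Theorem 1(a) applies to every truncation of the series at fourth or higher order. The truncations increase to the full potential inside the shell and to $+\infty$ outside. By monotone convergence of quadratic forms their levels converge, and $E_1\le E_2\le E_0$ for the singular potential itself.

### 2. Octahedral Site

Put $P_i=r_i^2+a^2n_i^2$ and $d_i=2ar_in_i$. Then $V=f(\mathbf P+\mathbf d)+f(\mathbf P-\mathbf d)$, and reversing $r_i$ reverses only $d_i$. Hence

$$
W=\sum_\pm\int_{-d_x}^{d_x}\!d\xi\int_{-d_y}^{d_y}\!d\zeta\;f_{XY}(P_x+\xi,\,P_y+\zeta,\,P_z\pm d_z).
$$

So $f_{XY}\le0$ implies Eq. (14). Every point with $X,Y,Z>0$ occurs as $\mathbf P-\mathbf d$ for some configuration in $\Omega$, so $W\not\equiv0$ if $f_{XY}\not\equiv0$.

## APPENDIX B: MONOTONICITY OF THE SCALAR GROUND STATES

We prove Lemma 1 by showing that the evolution in imaginary time preserves a cone of functions, a device familiar from Ref. [15]. We treat case (a). For case (b), replace "nonincreasing" by "nondecreasing."

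Let $\mathcal C$ be the set of square-integrable functions $w(r,s)\ge0$ that are nonincreasing in $s$ for almost every $r$. It is a closed convex cone. Multiplication by $e^{-tV}$ preserves $\mathcal C$, because this factor is bounded, positive, and nonincreasing in $s$. So does $e^{-tH_r}$, which acts only on $r$ and has a positive kernel.

At fixed $r$, the operator $e^{-t\beta\Lambda_K}$ equals $e^{-\tau\Lambda_K}$ with $\tau=t\beta(r)$. The eigenfunctions of $\Lambda_K$ are Jacobi polynomials in $s$, with eigenvalues $J(J+1)$ for odd $J$. If $p$ is initially a polynomial, it remains one, and $p$ and $g=p_s$ obey

$$
\begin{aligned}
p_\tau&=4s(1-s)p_{ss}+(\nu-10s)p_s-2p,\\
g_\tau&=4s(1-s)g_{ss}+(\nu+4-18s)g_s-12g,
\end{aligned}
$$

where $\nu=2$ for $K=1$ and $\nu=6$ for $K=0$. In each equation the diffusion coefficient vanishes at the ends of the interval, and the drift is positive at $s=0$ and negative at $s=1$. The derivative terms are therefore nonnegative at any minimum on $[0,1]$, including the end points. By the maximum principle $p\ge0$ and $g\le0$ are preserved. Bernstein approximation shows that nonnegative nonincreasing polynomials are dense among such functions. Hence $e^{-t\beta\Lambda_K}$ preserves $\mathcal C$.

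Kato's form of the Trotter formula [16] states that, for self-adjoint operators $A$ and $A'$ bounded below whose form domains have a dense intersection, $(e^{-tA/N}e^{-tA'/N})^N$ converges strongly to the semigroup of their form sum. Applying it twice shows that $e^{-th_K}$ preserves $\mathcal C$.

Taking the absolute value does not raise the energy, so $h_K$ has a nonnegative ground state. Any positive square-integrable function $\Phi(r)$ therefore has a nonzero projection on the lowest eigenspace. This projection is the limit of $e^{-t(h_K-E_K)}\Phi$ as $t\to\infty$, so it lies in $\mathcal C$. We take it as $w_K$.

The functions $w_0c$ and $w_1\mathbf u\times\mathbf n$ are eigenfunctions of $H$. They are smooth, rapidly decreasing, and odd in $\mathbf r$. Dividing by $c$ or by $|\mathbf u\times\mathbf n|$ costs one angular derivative. So $w_K$ is smooth for $r>0$ and $0\le s\le1$, and it decreases rapidly with its derivatives. As $r\to0$, $\partial_rw_K$ is bounded, and $w_K$ and its $s$ derivatives are $O(r)$. This justifies the trial functions of Sec. III D.

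To obtain strict positivity, note that $2-\Lambda_K$ is the Laplacian on the unit sphere in five dimensions. It acts on functions of $s=y_1^2$ for $K=1$ and of $s=y_1^2+y_2^2+y_3^2$ for $K=0$. Thus $w_K$ is a nonnegative solution of an elliptic equation on $(0,\infty)\times S^4$, and it is positive by the strong maximum principle.

Finally, if $\partial_sw_K$ vanished identically, then $V=E_K-H_rw_K/w_K-2\beta$ would be independent of $s$, contrary to hypothesis.

## APPENDIX C: BOX-LIKE CAGE

Here we prove Theorem 3 by a two-point rearrangement [17].

The potential is $V=\sum_iv(r_i,n_i)$, with $v(x,n)=\varphi(x+an)+\varphi(x-an)$. It is even in each of the six coordinates, so each set $I$ is a class by itself. Let $E_\parallel$ be the lowest energy for $\{x,n_x\}$, and $E_\perp$ that for $\{y,n_x\}$.

Enlarging $I$ adds Dirichlet conditions and cannot lower the energy. The three ground states of type $\{r_i,n_i\}$ are permuted by the permutations of the axes and span A$_{1g}\oplus$E$_g$. The six of type $\{r_i,n_j\}$ with $i\ne j$ span T$_{1g}\oplus$T$_{2g}$. The lists of sets in Sec. IV B then show that

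$$
E({\rm A}_{1g})=E({\rm E}_g)=E_\parallel,\qquad E({\rm T}_{1g})=E({\rm T}_{2g})=E_\perp .
$$

It remains to prove that $E_\perp<E_\parallel$.

Let $\mathsf R$ interchange $x$ and $y$, and let $\mathsf R'$ interchange $n_x$ and $n_y$. Let $\Omega'$ be the part of $\Omega$ in which $x>y$ and $n_x>n_y$. Since $\mathsf{RR}'V=V$, we can write $V=V^{\rm s}+V^{\rm a}$, where $V^{\rm s}$ is even and $V^{\rm a}=\frac12(V-\mathsf R'V)$ is odd under each interchange. In $\Omega'$,

$$
V^{\rm a}=\frac a2\int_y^x\!d\xi\int_{n_y}^{n_x}\!d\zeta\,\big[\varphi''(\xi+a\zeta)-\varphi''(\xi-a\zeta)\big]>0 .
$$

Let $\psi$ be the ground state for $\{x,n_x\}$, restricted to $\Omega$. It is positive whenever $x>0$ and $n_x>0$, including on the faces $y=0$ and $n_y=0$. For $\mu,\mu'=\pm$, define on $\Omega'$

$$
\psi_{\mu\mu'}=\tfrac14(1+\mu\mathsf R)(1+\mu'\mathsf R')\psi .
$$

The norm, the kinetic energy, and the expectation of $V^{\rm s}$ are sums of separate contributions from these four components. The remaining part of the energy is

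$$
\int_\Omega V^{\rm a}\psi^2=8\int_{\Omega'}V^{\rm a}\left(\psi_{++}\psi_{--}+\psi_{+-}\psi_{-+}\right).\tag{C1}
$$

The vanishing of $\psi$ at $x=0$ means that $\psi_{+\mu'}=\psi_{-\mu'}$ on the face $y=0$ of $\Omega'$. Its vanishing at $n_x=0$ means that $\psi_{\mu+}=\psi_{\mu-}$ on the face $n_y=0$.

Define a new function $\tilde\psi$ by the components $\tilde\psi_{\mu\mu'}=\mu\,|\psi_{\mu\mu'}|$. It is continuous across $x=y$ and $n_x=n_y$, because the corresponding odd components vanish there. On $y=0$ we now have $\tilde\psi_{+\mu'}=-\tilde\psi_{-\mu'}$, so $\tilde\psi$ vanishes at $y=0$. On $n_y=0$ we still have $\tilde\psi_{\mu+}=\tilde\psi_{\mu-}$, so $\tilde\psi$ vanishes at $n_x=0$. Thus $\tilde\psi$ is a trial function for $\{y,n_x\}$.

It has the same norm, kinetic energy, and expectation of $V^{\rm s}$ as $\psi$. In Eq. (C1) each product is replaced by minus its absolute value, which cannot raise the energy. At $y=n_y=0$ all four components equal $\psi/4>0$. Both products are therefore positive nearby, and the energy is strictly lowered. Hence $E_\perp<E_\parallel$.
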